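# A short proof that coarse embeddability is not preserved under group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantseva and Tessera constructed a finitely generated split extension of an abelian group by a group with the Haagerup property that does not coarsely embed into Hilbert space. We give a short elementary proof of this theorem. Its only substantial outside input is the existence of expanders of logarithmic girth. We assume no small cancellation theory, no Gromov or Haagerup monster, and no result on relative property (T).

## 1. Introduction

A map $f$ from a finitely generated group to a Hilbert space is a *coarse embedding* if it is Lipschitz and $\|f(g)-f(h)\|\to\infty$ uniformly as $d(g,h)\to\infty$. A countable group $H$ has the *Haagerup property* if it carries a proper conditionally negative definite function. This means a function $\psi$ with finite sublevel sets such that $\psi(g^{-1}h)=\|b(g)-b(h)\|^2$ for some map $b$ from $H$ to a Hilbert space.

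**Theorem 1** (Arzhantseva–Tessera [AT]). *There is a finitely generated group $W=A\rtimes H$ that does not coarsely embed into Hilbert space, where $A$ is abelian of infinite rank and $H$ is finitely generated and has the Haagerup property.*

### The known proof

By [DG], the group $H$ cannot be coarsely amenable. So every proof needs a group that has the Haagerup property but is not coarsely amenable, and much of the difficulty lies there. The simplest previous route that I know has four stages.

1. Give a family of expanders a small cancellation labelling. This is due to Osajda [Os] and was simplified by Esperet and Giocanti [EG].
2. Embed the labelled graphs in the groups they define, using the van Kampen diagrams of graphical small cancellation theory [Gro, Oll, Gru].
3. Take covers to enlarge the girth, and further covers to create walls. Verify the proper lacunary walling condition and deduce that the wall metric is proper (Arzhantseva–Osajda [AO], Osajda [Os]).
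4. Arrange that these covers are Cayley graphs. Derive a relative Poincaré inequality from property $(\tau)$, Schoenberg's theorem, and a uniform version of a theorem of Chifan and Ioana [CI]. This is done in [AT].

### What is new

Our group is a permutational wreath product, as in [AT]. Stages 2–4 are replaced by three short arguments.

- **Section 3.** We build the Cayley graph directly, always attaching a missing relator at the oldest possible vertex. Each relator turns out to be attached along a small tree. No diagrams are needed.
- **Section 4.** Properness of the wall metric follows by induction along this construction. One mod 2 homology cover suffices, and there is no walling condition to check.
- **Section 5.** Non-embeddability follows from Parseval's identity and the ordinary expander inequality.

For stage 1 we include a shortened form of the counting argument of [EG], which uses Rosenfeld's method [Ro]. Section 6 derives the other two theorems of [AT].

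Several other ideas are borrowed. The walls are those of [AGS, AO, Os], in the tradition of Wise [Wi]. Orderings of relators with connected intersections appear in work on the Cohen–Lyndon property, notably [AD]. There the order is imposed on a given Cayley graph, while here it is used to construct the graph. Section 5 is a finite counterpart of the spectral measure arguments used for relative property (T), as in [CI].

## 2. The construction

### Expanders

We use the graphs $X^{5,q}$ of Lubotzky, Phillips and Sarnak [LPS]. For infinitely many primes $q$, these are connected $6$-regular graphs with $q(q^2-1)$ vertices, girth at least $4\log_5q-\log_54$, and second largest adjacency eigenvalue at most $2\sqrt5$.

Passing to a subsequence gives graphs $\Gamma_n$, integers $1\le L_1<L_2<\cdots$ and a constant $B\geq 1$ with
$$\operatorname{girth}\Gamma_n\ge16L_n,\qquad |\Gamma_n|\le B^{L_n}.$$
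The normalized spectral gap is at least $1-\sqrt5/3>1/4$. So every $1$-Lipschitz map $u$ from $\Gamma_n$ to a Hilbert space satisfies
$$\mathbb E_{x,y}\|u(x)-u(y)\|^2\le4,\tag{1}$$
where $x,y$ are independent uniform vertices.

A path is *reduced* if it does not backtrack. We will use the following observation twice. To prove it, close up the path through $T$.

> **(Girth)** Let $T$ be a tree of diameter at most $4L$, contained in a graph of girth at least $16L$. A nontrivial reduced path with both ends in $T$ and no edge in $T$ has length at least $12L$.

### Labels

A *labelling* by a set $S$ assigns a letter of $S^{\pm1}$ to each oriented edge. We require that reversing an edge inverts its label, and that distinct edges leaving a vertex have distinct labels. Thus a path is reduced exactly when its label is a reduced word. All maps of labelled graphs preserve labels. Such a map from a connected graph is determined by the image of one vertex.

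**Lemma 2.** *The graphs $\Gamma_n$ can be labelled by one finite set $S$ so that each reduced path of length $L_n$ in $\Gamma_n$ is the only path in $\bigsqcup_m\Gamma_m$ with its label.*

*Proof.* Put $\theta=(100B)^3$ and take $|S|\ge\theta+5$. Suppose that $\Gamma_1,\dots,\Gamma_{n-1}$ have been labelled. Call a labelling of a set $D$ of edges of $\Gamma_n$ *good* if, for each $m\le n$, no reduced path of length $L_m$ in $D$ has the same label as a different labelled path in $\Gamma_m$. It suffices to find a good labelling of all of $\Gamma_n$, for each $n$ in turn.

Let $N(D)$ be the number of good labellings of $D$, so that $N(\varnothing)=1$. We prove by induction on $|D|$ that
$$N(D)\ge\theta\,N(D-e)\qquad\text{for all }e\in D.$$

Each good labelling of $D-e$ extends to at least $2|S|-10$ labellings of $D$. Consider an extension that is not good. For some $m\le n$ it gives equal labels to distinct reduced paths $(e_1,\dots,e_L)$ in $\Gamma_n$ and $(e'_1,\dots,e'_L)$ in $\Gamma_m$, where $L=L_m$ and the first path contains $e$. For each $i$, the edges $e_i$ and $e_i'$ differ even as unoriented edges. Indeed, equal oriented edges would force the paths to be equal, and opposite edges have different labels. For given $m$, the number of possible pairs of paths is at most
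$$(2L\cdot5^{L-1})(B^L\cdot6\cdot5^{L-1})\le(50B)^L.$$

Fix one such pair. By the girth bound, neither path repeats an edge. Say that indices $i,j$ *conflict* if $e_i=e'_j$ or $e_j=e'_i$ as unoriented edges. Each index conflicts with at most two others. So we can greedily choose a conflict-free set $I$ of at least $L/3$ indices, including the index of $e$.

Put $P=\{e_i:i\in I\}$. The labels on $P$ are copies of labels outside $P$. By the induction hypothesis, the number of extensions spoiled by this pair is therefore at most
$$N(D\setminus P)\le\theta^{1-L/3}N(D-e).$$
Since $(50B)^L\theta^{-L/3}=2^{-L}$, we conclude that
$$N(D)\ge\Big(2|S|-10-\theta\sum_m2^{-L_m}\Big)N(D-e)\ge\theta\,N(D-e).\qquad\square$$

Fix such a labelling and discard unused letters.

### Covers and groups

The *parity set* of a path is the set of unoriented edges that it traverses an odd number of times. Fix a vertex $b_n$ of $\Gamma_n$. The *mod 2 homology cover* $p\colon\Lambda_n\to\Gamma_n$ has as vertices the pairs $(x,c)$, where $c$ is the parity set of some path from $b_n$ to $x$. An edge $e$ from $x$ to $x'$ lifts to an edge with the same label from $(x,c)$ to $(x',c\mathbin{\triangle}\{e\})$.

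The graph $\Lambda_n$ is finite and connected. Adding the parity set of a closed path to the second coordinate is an automorphism. These automorphisms act transitively on each fibre of $p$.

Define
$$G=\langle S\mid\text{labels of closed paths in the }\Gamma_n\rangle,\qquad H=\langle S\mid\text{labels of closed paths in the }\Lambda_n\rangle.$$
Closed paths project to closed paths, so there is a natural surjection $\pi\colon H\to G$. Let $A=\bigoplus_G\mathbb Z/2$, with basis $(\delta_g)_{g\in G}$. Let $H$ act by $h\cdot\delta_g=\delta_{\pi(h)g}$, and put
$$W=A\rtimes H.$$
This group is generated by $S$ and $\delta_1$.

## 3. Building the Cayley graph

In this section $(\Delta_n)$ is either $(\Gamma_n)$ or $(\Lambda_n)$, and $X$ is the Cayley graph of $G$ or $H$ respectively. In both cases $\operatorname{girth}\Delta_n\ge16L_n$. Lemma 2 and transitivity on fibres give:

> **(SC)** If reduced paths in $\Delta_m$ and $\Delta_n$ of length $\min(L_m,L_n)$ have the same label, then $m=n$ and an automorphism of $\Delta_n$ takes one path to the other.

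A *cell* is a copy $R$ of some $\Delta_n$, and we write $L(R)=L_n$.

**Proposition 3.** *Every map $\Delta_n\to X$ is an embedding. The cells in $X$ cover $X$. They can be well-ordered as $(R_t)$, with $1\in R_0$, so that for each $t>0$ the intersection*
$$T_t=R_t\cap Y_t,\qquad\text{where }Y_t=\bigcup_{k<t}R_k,$$
*is a nonempty tree of diameter at most $4L(R_t)$.*

*Proof.* We construct a labelled graph by gluing cells along such trees, and then identify it with $X$. The steps are indexed by ordinals, because infinitely many cells pass through each vertex.

Start with a copy $R_0$ of $\Delta_1$, and suppose that $R_k$ has been constructed for all $k<t$. The *date* of a vertex or edge of $Y_t$ is the least $k$ for which it lies in $R_k$. A *task* is a triple $(v,m,x)$, where $v$ is a vertex of $Y_t$ and $x$ is a vertex of $\Delta_m$. It is *done* if some isomorphism from $\Delta_m$ onto one of the $R_k$ sends $x$ to $v$.

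Choose an undone task $(v,m,x)$ for which the date $i$ of $v$ is **as small as possible**, and put $v_t=v$. Call a reduced path from $v$ in $Y_t$ *shared* if it has a *twin*: a path from $x$ in $\Delta_m$ with the same label. We will show that the shared paths form a small tree, and glue $\Delta_m$ along it.

**Step 1: four observations.** For $j\le t$, call a reduced path in $Y_j$ *thin in $Y_j$* if it has no subpath of length $L(R_k)$ in $R_k$, for any $k<j$.

**(a)** *A shared path has no subpath of length $\min(L_m,L(R_k))$ in $R_k$, for any $k<t$. In particular it is thin in $Y_t$.*

**(b)** *A shared path has no vertex of date less than $i$. So if it lies in $Y_{i+1}$, then it lies in $R_i$.*

Suppose that (a) or (b) fails. Then some isomorphism from $\Delta_m$ onto one of the $R_k$ takes a vertex of the twin to the corresponding vertex of the shared path. For (a) this follows from (SC). For (b) it holds because all tasks at vertices of date less than $i$ are done. The isomorphism must then take the whole twin to the shared path. So it takes $x$ to $v$, and our task was already done, a contradiction.

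**(c)** *For $0<j<t$, every reduced path in $T_j$ is thin in $Y_j$.*

Otherwise (SC) gives an isomorphism $R_j\to R_k$ with $k<j$ that fixes a vertex. It agrees with the inclusion $R_j\to Y_t$, so $R_j=R_k\subseteq Y_j$. This is impossible, since $T_j$ is a tree and $R_j$ is not.

**(d)** *Suppose that $\alpha,\beta$ are thin in $Y_j$ and start in $Y_{i+1}$, and that $\alpha\beta^{-1}$ is a reduced path. Then this path lies in $Y_{i+1}$.*

Otherwise the latest date $k$ of its edges satisfies $i<k<j$. A maximal run of edges of date $k$ has both ends in $T_k$, so it has length at least $12L(R_k)$ by (Girth). At least half of this run belongs to $\alpha$ or to $\beta$, contradicting thinness.

**Step 2: every shared path $\gamma$ has length less than $2L_m$.** If $\gamma$ lies in $Y_{i+1}$, this follows from (b) and (a). Otherwise let $j>i$ be the latest date of an edge of $\gamma$. Write $\gamma=\alpha\eta$, where $\alpha$ is the longest initial subpath in $Y_j$. The path $\eta$ starts in $T_j$ with an edge of date $j$. By (Girth) and (a) it never returns to $T_j$, so it lies in $R_j$.

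Our task was available and undone at step $j$. Hence the vertex $v_j\in T_j$ chosen at that step has date at most $i$. Let $\beta$ be the reduced path in $T_j$ from $v_j$ to the end of $\alpha$. Write
$$\alpha=\alpha'\sigma,\qquad\beta=\beta'\sigma,$$
with $\sigma$ as long as possible. By (a) and (c), observation (d) applies to $\alpha'$ and $\beta'$. So $\alpha'$ lies in $Y_{i+1}$, and hence in $R_i$ by (b). The rest of $\gamma$, namely $\sigma\eta$, lies in $R_j$. By (a), both parts have length less than $L_m$.

**Step 3: gluing.** Distinct shared paths have distinct endpoints. Otherwise, removing their common terminal segment gives a nontrivial reduced closed path $\alpha\beta^{-1}$ with $\alpha,\beta$ shared. It lies in $R_i$ by (d) and (b), and it has length less than $2L(R_i)$ by (a). This contradicts the girth bound. Distinct twins also have distinct endpoints, by Step 2 and the girth of $\Delta_m$.

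Thus the shared paths form a tree $T_t\subseteq Y_t$ that contains $v_t$ and has diameter at most $4L_m$. Their twins form an isomorphic tree in $\Delta_m$. Glue a copy $R_t$ of $\Delta_m$ to $Y_t$ along these trees.

The result is again a labelled graph. Indeed, suppose that an edge of $Y_t$ and an edge of $R_t$ leave the endpoint of a shared path with the same label. They either backtrack along that path or extend it to a longer shared path. In both cases they have been identified. Our task is now done.

**Step 4: the final graph.** Each vertex has countably many tasks, and each task creates finitely many vertices. Each vertex descends from $R_0$ through finitely many such creations, since dates decrease along its line of ancestors. So only countably many steps occur. The process ends with a connected labelled graph $Y$ in which all tasks are done.

Every letter occurs in some $\Delta_m$, so every letter of $S^{\pm1}$ labels an edge leaving each vertex of $Y$. Hence, for a vertex $o\in R_0$, the graph $Y$ is the Schreier graph of the subgroup $\pi_1(Y,o)$ of the free group $F(S)$.

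This subgroup contains the normal closure of the relators, because each relator labels a closed path at every vertex. Conversely, since cells were glued along trees, it is generated by conjugates of labels of closed paths in cells. Therefore $Y=X$, with $o=1$. Finally, since all tasks are done, every map $\Delta_n\to X$ is an isomorphism onto some $R_t$. $\square$

In particular $G$ is infinite, so $A$ has infinite rank.

## 4. The Haagerup property

**Proposition 4.** *The group $H$ has the Haagerup property.*

*Proof.* Apply Proposition 3 to the Cayley graph $X$ of $H$, and put $T_0=Y_0=\{1\}$. Each cell $R\cong\Lambda_n$ has a projection $p\colon R\to\Gamma_n$, which is unique by Lemma 2. Call two unoriented edges of $R$ *parallel* if they have the same projection. A *wall* is a class of the equivalence relation on the edges of $X$ generated by parallelism in all cells. The group $H$ permutes the walls.

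A closed path in a cell crosses each of its parallel classes an even number of times. Hence every closed path in $X$ crosses every wall an even number of times. So we may define $w(g,h)$ as the set of walls crossed an odd number of times by any path from $g$ to $h$. Put $\psi(h)=|w(1,h)|$. Then
$$\psi(g^{-1}h)=|w(g,h)|=\|\mathbf 1_{w(1,g)}-\mathbf 1_{w(1,h)}\|_2^2.$$
It remains to show that $\psi$ is proper.

**Step 1: walls do not merge.** We claim:

> If a parallel class of $R_t$ contains no edge of $T_t$, then its wall contains no other edge of $Y_{t+1}$.

By the girth bound, $p$ is injective on $T_t$. So each parallel class of $R_t$ contains at most one edge of $T_t$. Colour the edges of $X$ by induction on $t$. If a parallel class of $R_t$ contains an edge of $T_t$, give the whole class the colour of that edge. Otherwise give it a new colour of its own. Parallel edges receive the same colour, so walls are monochromatic. The claim follows.

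**Step 2: descent.** Let $z\ne1$ be a vertex of date $t$. Write $R=R_t$, $T=T_t$ and $L=L(R)$. For $y\in T$, let $c(y,z)$ be the parity set of the projection of a path in $R$ from $y$ to $z$. By the definition of the cover, it does not depend on the path, and it is nonempty because $z\notin T$.

Choose $y\in T$ to minimize the size of $c=c(y,z)$. We claim that
$$\psi(z)\ge\psi(y)+\tfrac12|c|.\tag{2}$$

Like any parity set, $c$ is an edge-disjoint union of cycles and one simple path, possibly trivial, which here runs from $p(y)$ to $p(z)$. This path does not begin with an edge of the tree $p(T)$. If it did, moving $y$ along the corresponding edge of $T$ would shrink $c$.

Consider a maximal run of edges of $p(T)$ in this path or in one of the cycles. It has length at most $4L$. It is immediately preceded by a maximal run of edges outside $p(T)$ with both ends in $p(T)$. That run has length at least $12L$ by (Girth). So at least three quarters of the edges of $c$ lie outside $p(T)$.

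Now $w(1,z)$ is obtained from $w(1,y)$ by adding, mod 2, one wall for each edge of $c$. Every wall in $w(1,y)$ has an edge in $Y_t$, since $Y_t$ is connected. By Step 1, each edge of $c$ outside $p(T)$ therefore contributes a new wall, which nothing cancels. Each remaining edge removes at most one wall. This proves (2).

**Step 3: properness.** Either $y=1$ or $y$ has an earlier date than $z$. So iterating (2) leads from $z$ to $1$ in finitely many moves. If $\psi(z)\le M$, there are at most $2M$ moves, and each has $|c|\le2M$.

Consider a move in a copy of $\Lambda_n$. If $\operatorname{girth}\Gamma_n>2M$, then $c$ contains no cycle. It is then a simple path whose lift joins the two ends of the move, so these ends are at distance at most $2M$. For the finitely many other values of $n$, their distance is at most $\operatorname{diam}\Lambda_n$. Thus $d(1,z)$ is bounded in terms of $M$. $\square$

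Each wall $\omega$ partitions $H$ according to whether $\omega\in w(1,h)$. So we have in fact shown that $H$ acts properly on a space with walls, as does the group used in [AT].

## 5. No coarse embedding

**Proposition 5.** *The group $W$ does not coarsely embed into Hilbert space.*

*Proof.* Suppose that $f$ is a coarse embedding, rescaled to be $1$-Lipschitz. In $W$ we have
$$(a,h)\,s=(a,hs),\qquad(a,h)\,\delta_g=(a+\delta_{\pi(h)g},h).$$

Fix $n$. By Proposition 3, we may regard $\Gamma_n$ and $\Lambda_n$ as subgraphs of the Cayley graphs of $G$ and $H$, with $b_n$ and $(b_n,\varnothing)$ at the identity. Then $\pi$ restricts to the covering $p\colon\Lambda_n\to\Gamma_n$.

Let $V\subseteq G$ be the vertex set of $\Gamma_n$, and let $a$ be uniform in the finite group $(\mathbb Z/2)^V\subseteq A$. For $x,y\in V$, put
$$D(x,y)=\Big(\mathbb E_{h\in p^{-1}(x)}\,\mathbb E_a\|f(a+\delta_y,h)-f(a,h)\|^2\Big)^{1/2}.$$
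The two points being compared differ by right multiplication by $\delta_{x^{-1}y}$. Hence $D(y,y)\le1$. Since $f$ is a coarse embedding and balls in $W$ are finite, there is also a finite set $K\subseteq G$, independent of $n$, with
$$D(x,y)\ge6\qquad\text{whenever }x^{-1}y\notin K.\tag{3}$$

For $I\subseteq V$, define the Fourier coefficient
$$\hat f_h(I)=\mathbb E_a\,(-1)^{\sum_{v\in I}a(v)}f(a,h).$$
Define $u\colon V\to\ell^2(2^V)$ by
$$u(x)_I=\Big(\mathbb E_{h\in p^{-1}(x)}\|\hat f_h(I)\|^2\Big)^{1/2}.$$

The map $u$ is $1$-Lipschitz on $\Gamma_n$. Indeed, if an edge labelled $s$ joins $x$ to $x'$, then $h\mapsto hs$ is a bijection $p^{-1}(x)\to p^{-1}(x')$. The reverse triangle inequality and Parseval's identity give
$$\|u(x)-u(x')\|^2\le\mathbb E_h\sum_I\|\hat f_h(I)-\hat f_{hs}(I)\|^2=\mathbb E_{h,a}\|f(a,h)-f(a,hs)\|^2\le1.$$

Let $P_y$ be the projection of $\ell^2(2^V)$ onto the coordinates $I$ that contain $y$. Translation by $\delta_y$ negates the Fourier coefficients with $y\in I$ and fixes the others. So Parseval's identity gives $D(x,y)=2\|P_yu(x)\|$. Therefore
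$$D(x,y)\le D(y,y)+2\|u(x)-u(y)\|\le1+2\|u(x)-u(y)\|.$$
Averaging over $x,y$ and using (3) and (1), we obtain
$$6\Big(1-\frac{|K|}{|V|}\Big)\le\mathbb E_{x,y}D(x,y)\le5.$$
This is false for large $n$. $\square$

Propositions 4 and 5 prove Theorem 1.

## 6. The other two theorems of [AT]

**Corollary 6.** *There is a split extension of a finitely generated coarsely amenable group by a finitely generated group with the Haagerup property that does not coarsely embed into Hilbert space. In particular, coarse embeddability is not preserved under extensions of finitely generated groups.*

*Proof.* This deduction is the one in [AT]. The free group $F=F(S)$ acts on $G$ by right translations, and this action commutes with that of $H$. The group
$$A\rtimes(F\times H)=(A\rtimes F)\rtimes H$$
contains $W$, so it does not coarsely embed. The kernel $A\rtimes F$ is generated by $S$ and $\delta_1$. It is coarsely amenable, because abelian groups and free groups are, and coarse amenability (exactness) is preserved under extensions [KW]. Coarsely amenable groups coarsely embed into Hilbert space [Yu], and $H$ does so by Proposition 4. $\square$

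An expander $(\Theta_n)$ *weakly embeds* in $W$ if there are uniformly Lipschitz maps $\phi_n\colon\Theta_n\to W$ whose largest fibres have size $o(|\Theta_n|)$.

**Corollary 7.** *The group $W$ does not coarsely embed into Hilbert space, yet no expander weakly embeds in it.*

*Proof.* The second assertion follows from [AT2, Proposition 2]. Here is a direct argument along the same lines.

Let $(\Theta_n)$ be an expander and let $\phi_n\colon\Theta_n\to W$ be uniformly Lipschitz. The spectral gap gives a constant $C$ such that
$$\mathbb E_{x,y}\|\Phi(\phi_n(x))-\Phi(\phi_n(y))\|^2\le C$$
for every $n$ and every $1$-Lipschitz map $\Phi\colon W\to\ell^2$.

First take $\Phi(a,h)=\mathbf 1_{w(1,h)}$. Since $\psi$ is proper, there is an $r$, independent of $n$, such that after a left translation $\phi_n$ maps at least half of the vertices into
$$U=\{(a,h):|h|\le r\}.$$

Next choose $\rho>r$ with $(\rho-r)^2\ge8C$. Let $\bar a$ be the restriction of $a$ to the complement of the $\rho$-ball about $1$ in $G$. Take
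$$\Phi(a,h)=\max(0,\rho-|h|)\,\xi_{\bar a},$$
where the vectors $\xi_{\bar a}$ are orthonormal. This map is $1$-Lipschitz, and it separates points of $U$ with different $\bar a$ by at least $\rho-r$.

By Markov's inequality, two random vertices both land in $U$ and have the same $\bar a$ with probability at least $\frac14-\frac18=\frac18$. So at least an eighth of the vertices land in $U$ with one common value of $\bar a$. The number of points of $U$ with a given $\bar a$ is finite and depends only on $r$ and $\rho$. Hence some fibre of $\phi_n$ contains a fixed positive proportion of $\Theta_n$. $\square$
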